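# Electrical Flows, Width Reduction, and the Approximability of Minimum-Energy Spanning Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well one can approximate the spanning tree that serves given demands from a single source with the least electrical loss, a problem known as distribution network reconfiguration. Our algorithm adapts the width reduction technique of Christiano, Kelner, Mądry, Spielman, and Teng. It computes a fractional flow, removes the vertices at which this flow is too wide, and uses a quadratic potential to show that few are removed.

For $n$ vertices and resistances between $1$ and $U$, we obtain the approximation ratio $O(\min\{n,(nU)^{1/3}\log^3 n\})$ in deterministic polynomial time. We also prove that, for every fixed $\gamma\in[0,2]$ and $U=n^\gamma$, it is NP-hard to improve the exponent. The approximation threshold is therefore $n^{1/3}$ for unit resistances and $n$ for arbitrary resistances. The best previous ratios in these two cases were $O(\sqrt n)$ and $n$, and the best previous lower bound was APX-hardness.

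## 1 Introduction

A power distribution network contains more lines than it uses. Its operator opens switches until the lines in service form a spanning tree rooted at the substation. A line of resistance $r$ that carries current $f$ dissipates $rf^2$, so the operator wants the spanning tree on which the electrical flow has the least energy. This problem has been studied in power engineering since 1975 [MB75, BW89], but its approximability has remained open. The known bounds leave the best ratio anywhere between a constant and $n$ in general, and between a constant and $\sqrt n$ when all resistances are equal [GKMN22, WBHK26].

In this paper we close both gaps, and determine the correct exponent for every range of resistances.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm that, on graphs with $n$ vertices and resistances in $[1,U]$, approximates the minimum energy of a spanning tree within a factor of*
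$$O\big(\min\{n,\ (nU)^{1/3}\log^3 n\}\big).$$

**Theorem 1.2.** *For all fixed $\gamma\in[0,2]$ and $\epsilon>0$, it is NP-hard to approximate this minimum within $n^{(1+\gamma)/3-\epsilon}$ on graphs with integer resistances in $[1,n^\gamma]$.*

The idea behind the algorithm comes from the maximum flow algorithm of Christiano et al. [CKMST11]. Their electrical flows respect the capacities on average, but can overload one edge by a factor of about $\sqrt m$, a quantity they call the width. They remove every edge overloaded by more than $\rho$, and prove with an energy potential that only about $m/\rho^2$ edges are ever removed. Balancing the two quantities turns $m^{1/2}$ iterations into $m^{1/3}$. We use this trade-off to control an approximation ratio instead of an iteration count.

The picture is simplest for unit resistances. After the demands are suitably reweighted, a tree has low energy if, at every vertex, the flow times the remaining distance to the root is small. We call the largest such product the *width*. A minimum-cost flow computation gives a fractional flow, together with vertex potentials that bound the remaining distances. The weighted sum of the squared potentials is $O(n)$, and this alone gives width $O(\sqrt n)$.

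To do better, consider a vertex at which the product exceeds $\rho$. It carries a lot of flow, so it must be close to the root. We remove it from the fractional flow and wire it to the root along a shortest path, which takes over all the flow that runs into it. Each wired vertex uses up $\Omega(\rho^2)$ of the sum of squared potentials. Hence only $O(n/\rho^2)$ vertices are wired, and they have width $O(n/\rho^2)$. We take $\rho\approx n^{1/3}$ and round the result to a tree.

Our hard instances are not planar, and we leave the planar case open.

### 1.1 Previous Work on Network Reconfiguration and Confluent Flows

Khodabakhsh et al. [KYB+18] proved that the problem is strongly NP-hard. Gupta, Khodabakhsh, Mortagy, and Nikolova [GKMN22] gave a ratio of $O(n)$ for general graphs and better ratios for grids. The strongest results we know of are due to Wallisch, Benigni, Hartmann, and Kellerhals [WBHK26]. For a single source, they give an $O(\sqrt n)$-approximation when the resistances are equal, and prove APX-hardness. They also prove $n^{1-\epsilon}$-hardness when there are many sources. Theorem 1.2 shows that one source suffices.

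A flow supported on a tree is called *confluent*. Chen, Rajaraman, and Sundaram [CRS06] studied confluent flows of minimum vertex congestion, and Chen et al. [CKL+07] gave a logarithmic approximation for them. Our Lemma 2.3 is their rounding procedure with its guarantee stated additively. Shepherd, Vetta, and Wilfong [SVW15] obtained polylogarithmic congestion when capacities increase toward the root. Our Theorem 3.1 is a statement of the same kind, and we prove the form that we need.

Gadgets built from two disjoint paths with different capacities were used to prove hardness in [GKRSY03, NSV10], and were applied to confluent flows by Shepherd and Vetta [SV17]. Our lower bound uses such a gadget. It arranges the copies in stages, so that the flow absorbed in one stage forces the absorption of the next.

### 1.2 Outline

Section 2 contains the definitions and relates width to energy. Section 3 presents a simple algorithm with ratio $O(\sqrt{nU}\log^3 n)$. Section 4 adds width reduction and proves Theorem 1.1. Section 5 proves Theorem 1.2.

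## 2 Spanning Trees, Electrical Flows, and Width

### 2.1 Graph Theory Definitions

Let $G=(V,E)$ be a connected simple undirected graph with $n\ge2$ vertices and a *root* $t$, and put $V'=V\setminus\{t\}$. Each edge has a resistance $r_e\in[1,U]$, and each $v\in V'$ has a demand $d_v\geq 0$. The direction of a current does not affect its energy, so we let all flow run toward $t$. The *length* $r(P)$ of a walk $P$ is the sum of its resistances.

Let $T$ be a spanning tree rooted at $t$, and let $v\in V'$. We write:

- $T_v$ for the set of descendants of $v$, including $v$;
- $r_T(v)$ for the resistance of the edge from $v$ to its parent;
- $D_T(v)$ for the length of the tree path from $v$ to $t$.

For a vector $a$, we put $a(T_v)=\sum_{u\in T_v}a_u$. The edge above $v$ carries current $d(T_v)$, so the *energy* of $T$ is
$$\mathcal E(T)=\sum_{v\in V'} r_T(v)\,d(T_v)^2 .$$
We denote the minimum energy of a spanning tree by $\mathrm{OPT}$.

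### 2.2 Shortest-Path Trees

Let $R(v)$ be the distance from $v$ to $t$ in $G$, and fix a shortest-path tree $S$ rooted at $t$. The following bound is known.

**Fact 2.1.** $\mathcal E(S)\le n\cdot\mathrm{OPT}$.

*Proof.* In any tree, $\sum_{u\in T_v}d_u^2\le d(T_v)^2\le n\sum_{u\in T_v}d_u^2$. The first inequality gives $\mathrm{OPT}\ge\sum_u d_u^2R(u)$. The second gives $\mathcal E(S)\le n\sum_u d_u^2R(u)$. ∎

It therefore suffices to prove the second bound in Theorem 1.1 for $U\le n^2$. Rounding all resistances up to integers changes every energy by a factor of at most $2$. Until the end of Section 4, we assume that the resistances and $U\le n^2$ are integers.

### 2.3 Graded Flows and Confluent Rounding

Let $w$ be a vector of positive *weights* on $V'$. A *$w$-flow* assigns a value $f(v,y)\ge0$ to each ordered pair of adjacent vertices with $v\ne t$, so that outflow minus inflow equals $w_v$ at each $v\in V'$. We write $f(v)$ for the total outflow of $v$, which is always positive.

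**Definition 2.2 (Width).** A *grading* of $f$ is a function $\lambda:V\to\mathbb R$ with $\lambda(t)=0$ such that
$$\lambda(v)\ge r_{vy}+\lambda(y)\qquad\text{whenever } f(v,y)>0 .$$
The *width* of $(f,\lambda)$ is $\max_{v\in V'}f(v)\lambda(v)$. The width of a spanning tree $T$ with respect to $w$ is $\max_{v\in V'}w(T_v)D_T(v)$.

A graded flow is acyclic, and every path from $v$ to $t$ in its support has length at most $\lambda(v)$. In particular, $\lambda(v)\ge R(v)\ge1$ on $V'$.

We turn flows into trees using the procedure of [CKL+07]. Appendix A proves the following form of its guarantee.

**Lemma 2.3 (Confluent Rounding).** *Consider a flow in a directed acyclic graph with $k$ terminals, which have no outgoing arcs. Suppose that every other vertex has positive supply and outflow at most $c$, and that every terminal receives at most $M$. In polynomial time, one can choose one outgoing arc of positive flow at each non-terminal so that, when all supplies follow the chosen arcs, every terminal receives at most $M+c\log_2k$.*

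### 2.4 How the Width of a Tree Controls Its Energy

Define
$$Q(w)=\sum_{u\in V'} d_u^2/w_u .$$
The next lemma is the classical Schur test, specialized to trees.

**Lemma 2.4.**

(a) *If $T$ has width at most $\rho$ with respect to $w$, then $\mathcal E(T)\le\rho\,(1+\ln (nU))\,Q(w)$.*

(b) *For every spanning tree $T$, there are weights $w_u\ge 1/(2n^2U)$ such that $T$ has width at most $1$ and $Q(w)\le2\mathcal E(T)$.*

*Proof.* (a) By Cauchy–Schwarz,
$$d(T_v)^2\le w(T_v)\sum_{u\in T_v}\frac{d_u^2}{w_u}\le\frac{\rho}{D_T(v)}\sum_{u\in T_v}\frac{d_u^2}{w_u}.$$
Multiplying by $r_T(v)$ and summing gives
$$\mathcal E(T)\le\rho\sum_u\frac{d_u^2}{w_u}\sum_{v:\,u\in T_v}\frac{r_T(v)}{D_T(v)} .$$
In the inner sum, the child of $t$ contributes $1$. Any other $v$, with parent $y$, contributes $1-D_T(y)/D_T(v)\le\ln(D_T(v)/D_T(y))$. These logarithms telescope to at most $\ln(nU)$.

(b) Let $\psi(u)=\sum_{v:\,u\in T_v}r_T(v)\,d(T_v)$ be the voltage at $u$, so that $\sum_ud_u\psi(u)=\mathcal E(T)$. Currents increase toward the root. Hence $\psi(u)\ge\psi(v)\ge d(T_v)D_T(v)$ for all $u\in T_v$. Set
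$$w_u=\frac12\left(\frac{d_u}{\psi(u)}+\frac1{n^2U}\right),$$
where the first term is read as $0$ if $d_u=0$. Summed over $T_v$, each of the two terms in parentheses contributes at most $1/D_T(v)$; for the second we use $D_T(v)\le nU$. So the width is at most $1$. Finally, $d_u^2/w_u\le2d_u\psi(u)$ for every $u$. ∎

## 3 A Simple $O(\sqrt{nU}\log^3 n)$-Approximation Algorithm

We first describe a weaker algorithm, all of whose parts are reused in Section 4. Section 3.1 reduces the problem to finding a graded flow of small width. Section 3.2 constructs such a flow, and Section 3.3 proves the rounding theorem behind the reduction.

### 3.1 From Flows of Small Width to Spanning Trees

**Theorem 3.1 (Rounding Graded Flows).** *Given a graded $w$-flow $(f,\lambda)$ of width at most $\rho$, with $\max_v\lambda(v)\le n^{O(1)}$, one can find in polynomial time a spanning tree of width $O(\rho\log^2n)$ with respect to $w$.*

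By Lemma 2.4(a), this tree has energy $O(\rho\log^3n)\,Q(w)$. So we need weights with $Q(w)=O(\mathrm{OPT})$ and a graded $w$-flow of small width. Figure 1 shows the resulting algorithm.

> **Figure 1: The simple algorithm.**
>
> 1. Compute weights $w$ by Lemma 3.3.
> 2. Compute a minimum-cost $w$-flow $f$ with vertex capacities $2/R(v)$, together with its potentials $\phi$.
> 3. Round $(f,\phi)$ to a spanning tree by Theorem 3.1.

### 3.2 Constructing a Flow of Width $8\sqrt{nU}$

Our relaxation keeps only two properties of a tree of width $1$.

**Definition 3.2.** Weights $w_u\ge1/(2n^2U)$ are *admissible* if one can assign amounts $x_P\ge0$ to walks that end on first reaching $t$ and have length at most $nU$, so that the walks starting at each $u$ have total amount $w_u$, and:

1. for each $v\in V'$, the total amount $x(v)$ that visits $v$, counted with multiplicity, is at most $1/R(v)$;
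2. $\sum_Px_P\,r(P)^2\le2nU$.

**Lemma 3.3.** *One can find in polynomial time admissible weights with $Q(w)\le3\,\mathrm{OPT}$.*

*Proof.* Apply Lemma 2.4(b) to an optimal tree $T$, and route each $w_u$ along its tree path. Condition 1 holds because $w(T_v)\le1/D_T(v)\le1/R(v)$. For condition 2, telescoping along the tree paths gives
$$\sum_uw_uD_T(u)^2\le\sum_v w(T_v)\cdot2r_T(v)D_T(v)\le2nU .$$
So some admissible $w$ has $Q(w)\le2\,\mathrm{OPT}$.

Admissibility is described by polynomially many linear constraints. Indeed, the walks form a flow in the acyclic network whose nodes are pairs $(v,\ell)$, where $\ell\le nU$ is the remaining length, and both conditions are linear in this flow and its supplies.

Condition 1 implies $w_u\le1$. In the objective $Q$, replace $1/w_u$ by the maximum of its tangents $2/a-w_u/a^2$, where $a$ ranges over the powers of two in $[1/(2n^2U),1]$. Every tangent is at most $1/w_u$, and the one with $w_u\le a<2w_u$ is at least $3/(4w_u)$. The resulting linear program gives $Q(w)\le\frac83\mathrm{OPT}$. ∎

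Fix such weights, and let $x$ witness their admissibility. Let $f$ minimize $\sum r_{vy}f(v,y)$ over all $w$-flows with $f(v)\le2/R(v)$ on $V'$. This linear program is feasible by condition 1. Duality supplies potentials $\phi$, with $\phi(t)=0$, and prices $p_v\ge0$ such that
$$\phi(v)-p_v\le r_{vy}+\phi(y)\quad\text{for every arc }(v,y),\text{ with equality if }f(v,y)>0, \tag{1}$$
$$p_v>0\ \Longrightarrow\ f(v)=2/R(v)\ge2x(v). \tag{2}$$
By (1), $\phi$ is a grading of $f$, and $\phi(v)-p_v\ge R(v)$ on $V'$.

Decompose $f$ into polynomially many paths to $t$, so that the paths starting at $u$ carry $w_u$ in total. We call them *$f$-paths*. The potential strictly decreases along each of them. Our analysis is based on the quantity
$$\Phi=\sum_{u\in V'}w_u\,\phi(u)^2 .$$

**Lemma 3.4.** $\Phi\le32\,nU$.

*Proof.* Put $g(v)=\phi(v)^2-(\phi(v)-p_v)^2\ge0$. If $y$ follows $v$ on an $f$-path, then $0\le\phi(y)\le\phi(v)-p_v$. So the values of $g$ along an $f$-path from $u$ sum to at most $\phi(u)^2$, which gives $\sum_vf(v)g(v)\le\Phi$. Since $g(v)>0$ only if $p_v>0$, (2) yields
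$$\sum_vx(v)g(v)\le\Phi/2 . \tag{3}$$

Now let $P=(v_0,\dots,v_k)$ be any walk from $u$ to $t$, and define $h(a)=\min\{a,\phi(u)\}^2$ for $a\ge0$. This function is nondecreasing and $2\phi(u)$-Lipschitz, and $h(a)-h(b)\le a^2-b^2$ whenever $a\ge b\ge 0$. Together with (1), these properties give
$$h(\phi(v_i))-h(\phi(v_i)-p_{v_i})\le g(v_i),$$
$$h(\phi(v_i)-p_{v_i})-h(\phi(v_{i+1}))\le2\phi(u)\,r_{v_iv_{i+1}} .$$
Summing over $i<k$, we get
$$\phi(u)^2\le\sum_{i<k}g(v_i)+2\phi(u)\,r(P).$$
Multiply this by $x_P$ and sum over all walks. By (3), Cauchy–Schwarz, and condition 2,
$$\Phi\le\Phi/2+2\sqrt{\Phi}\,\sqrt{2nU}.$$
Rearranging proves the lemma. ∎

Since $w_u\ge1/(2n^2U)$, Lemma 3.4 implies $\phi(u)\le8n^{3/2}U$ for all $u$. The potentials are thus polynomially bounded, as Theorem 3.1 requires.

Every $f$-path through $v$ starts at a vertex of potential at least $\phi(v)$, so $f(v)\phi(v)^2\le\Phi$. Also, $f(v)\le2$. Multiplying these inequalities shows that $(f,\phi)$ has width at most $\sqrt{2\Phi}\le8\sqrt{nU}$. We have shown the following.

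**Theorem 3.5.** *The algorithm in Figure 1 is an $O(\sqrt{nU}\log^3n)$-approximation.*

### 3.3 The Proof of Theorem 3.1

Partition $V'$ into the classes
$$V_j=\{v:2^j\le\lambda(v)<2^{j+1}\},\qquad 0\le j<L,$$
where $L=O(\log n)$. Put $c_j=\rho/2^j$. Each $v\in V_j$ has $f(v)\le c_j$, and it sends flow only to $t$ and to classes of index at most $j$. Set $\beta=1+2\lceil\log_2n\rceil$ and $B=\beta L$.

We grow a tree from $t$, attaching $V_0,V_1,\dots$ in order and using only arcs in the support of $f$. Vertices in the tree send everything to their parents, and all other vertices still use $f$. The *load* of a tree vertex is the weight of its current subtree plus the flow that enters this subtree from unattached vertices.

To attach $V_j$, list the support arcs that lead from $V_j$ into the tree, sorted by the positions of their heads in a preorder of the tree. Each of these arcs carries at most $c_j$. We can therefore cut the list into consecutive *bundles* that each carry less than $(B+1)c_j$, so that every bundle but the last carries at least $Bc_j$.

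Regard each bundle as a terminal. Give each $v\in V_j$ a supply equal to $w_v$ plus its inflow from higher classes. There are at most $n^2$ terminals, so Lemma 2.3 chooses a parent for every vertex of $V_j$ in such a way that each bundle carries at most $(B+\beta)c_j$. In particular, every new tree vertex has load at most $(B+\beta)c_j$.

Consider a vertex $v\neq t$ that was already in the tree. The listed arcs with heads in its subtree form an interval of the list. Let $A$ be the flow they carried before the rounding. Among the bundles that meet this interval, all but the first and the last lie inside it and carried at least $Bc_j$. So at most $A/(Bc_j)+2$ bundles meet the interval, and after the rounding it carries at most
$$(1+\beta/B)A+2(B+\beta)c_j .$$
The rest of the load of $v$ does not change. Hence this step multiplies the load of $v$ by at most $1+1/L$, and then adds at most $2(B+\beta)c_j$.

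In the final tree $T$, the load of $v$ is $w(T_v)$. For $v\in V_i$ we obtain
$$w(T_v)\le(1+1/L)^L(B+\beta)\Big(c_i+2\sum_{j>i}c_j\Big)\le3e(B+\beta)c_i .$$
The tree lies in the support of $f$, so $D_T(v)\le\lambda(v)<2^{i+1}$. Its width is thus at most $6e(B+\beta)\rho=O(\rho\log^2n)$. ∎

## 4 An $O((nU)^{1/3}\log^3 n)$-Approximation Algorithm

The width bound of Section 3.2 cannot be improved by a better analysis, as a variant of the example in [CKMST11] shows. Take $3k$ vertices of weight $1/k$, each joined to $t$ by its own path of $k$ unit edges. Add a hub adjacent to $t$ and to all $3k$ of these vertices, and give the remaining vertices the smallest permitted weight. The minimum-cost flow fills the hub with two units and must send the rest along the long paths. This drives the potential of the hub up to about $k$, so the width is of order $k=\Theta(\sqrt n)$.

Yet the hub is adjacent to $t$, and its potential greatly overstates how far its flow has to travel. We now remove vertices of this kind.

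### 4.1 The Improved Algorithm

We maintain a set $H\subseteq V'$ of *removed* vertices. Whenever $H$ contains a vertex, it also contains all ancestors of that vertex in $S$ other than $t$. For $v\notin H$, let $f_H(v)$ be the total flow on those $f$-paths that reach $v$ without visiting $H$ first. This quantity can only decrease as $H$ grows.

> **Figure 2: The improved algorithm.**
>
> 1. Compute $w$, $f$, and $\phi$ as in Figure 1. Set $H=\emptyset$ and $\rho=\lceil4(nU)^{1/3}\rceil$.
> 2. Examine the vertices $v\in V'$ in nonincreasing order of $\phi(v)$. If $v\notin H$ and $f_H(v)\phi(v)>\rho$, add to $H$ the vertex $v$ and all its ancestors in $S$ other than $t$.
> 3. Reroute every $f$-path that meets $H$, so that it follows $S$ from its first vertex in $H$ onward. Call the resulting $w$-flow $f'$.
> 4. Set $\lambda(v)=R(v)$ for $v\in H$, and $\lambda(v)=\phi(v)$ otherwise.
> 5. Round $(f',\lambda)$ to a spanning tree by Theorem 3.1.

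### 4.2 Analysis of the New Algorithm

Step 2 enforces the width bound outside $H$. The danger is that the paths of $S$ inside $H$ collect too much flow. The following lemma, proved in Section 4.3, rules this out.

**Lemma 4.1.** *At the end of Step 2, $|H|\le2\Phi/\rho^2$.*

By Lemma 3.4 and our choice of $\rho$, this gives $|H|\le64nU/\rho^2\le\rho$.

**Theorem 4.2.** *The function $\lambda$ is a grading of $f'$, and $(f',\lambda)$ has width at most $2\rho$.*

*Proof.* Suppose that $f'(v,y)>0$. If $v\in H$, then $y$ is the parent of $v$ in $S$ and lies in $H\cup\{t\}$, so $\lambda(v)=r_{vy}+\lambda(y)$. If $v\notin H$, then $f(v,y)>0$, so
$$\lambda(v)=\phi(v)\ge r_{vy}+\phi(y)\ge r_{vy}+\lambda(y),$$
where the last step uses $\phi\ge R$. Thus $\lambda$ is a grading.

If $v\notin H$, then $f'(v)$ is the final value of $f_H(v)$. This is at most its value when $v$ was examined, so $f'(v)\lambda(v)\le\rho$.

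If $v\in H$, then every rerouted path through $v$ first met $H$ at some $z\in H\cap S_v$. Each such $z$ has $R(z)\ge R(v)$. Therefore
$$f'(v)\le\sum_{z\in H\cap S_v}f(z)\le\sum_{z\in H\cap S_v}\frac2{R(z)}\le\frac{2|H|}{R(v)},$$
and so $f'(v)\lambda(v)\le2|H|\le2\rho$. ∎

*Proof of Theorem 1.1.* We have $\lambda\le\phi\le n^{O(1)}$. By Theorems 4.2 and 3.1, the algorithm in Figure 2 returns a tree of width $O((nU)^{1/3}\log^2n)$. By Lemmas 2.4(a) and 3.3, its energy is $O((nU)^{1/3}\log^3n)\cdot\mathrm{OPT}$. We output the better of this tree and $S$, and apply Fact 2.1. ∎

### 4.3 The Proof of Lemma 4.1

Let $v_1,\dots,v_k$ be the vertices that trigger an addition in Step 2, in order. Let $F_i$ be the value of $f_H(v_i)$ just before the addition that $v_i$ triggers.

We claim that no $f$-path is counted in both $F_i$ and $F_j$ for $i<j$. Suppose that an $f$-path contains both $v_i$ and $v_j$. The potential strictly decreases along the path, and $\phi(v_i)\ge\phi(v_j)$, so the path visits $v_i$ first. When $v_j$ is examined, $v_i$ is already in $H$, and the path is not counted in $F_j$. This proves the claim.

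Every path counted in $F_i$ starts at a vertex of potential at least $\phi(v_i)$. The claim therefore gives
$$\sum_{i=1}^kF_i\,\phi(v_i)^2\le\Phi . \tag{4}$$

All resistances are at least $1$, so $v_i$ adds at most $R(v_i)$ vertices to $H$. The vertex capacity gives $F_i\le f(v_i)\le2/R(v_i)$, and the triggering condition gives $F_i\phi(v_i)>\rho$. Hence
$$R(v_i)\le\frac2{F_i}<\frac{2F_i\,\phi(v_i)^2}{\rho^2}.$$
Summing over $i$ and applying (4) proves the lemma. ∎

## 5 A Matching Lower Bound

### 5.1 An Overview of the Analysis

We reduce from satisfiability. One heavy demand must travel along a chain of gadgets, each of which also contains a light demand with its own exit to $t$. If the formula is satisfiable, the heavy and light demands can cross without touching. Otherwise, the heavy current must either absorb the light demand or leave the chain through a line of high resistance.

The chain is divided into stages, and the light demands grow from one stage to the next. Their lines must have lower and lower resistance to keep their own losses small. But absorbing one stage increases the heavy current by just enough that the lines of the next stage are still too expensive for it. It either pays to leave the chain, or pays at the end for all that it has absorbed.

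### 5.2 The Crossing Gadget

Take a CNF formula with variables $y_1,\dots,y_\nu$ and clauses $C_1,\dots,C_\mu$. By adding the clauses $y_i\vee\neg y_i$, we may assume that every literal occurs. The gadget has vertices $c_0,\dots,c_\mu$ and $z_0,\dots,z_\nu$, and one vertex for each occurrence of a literal. Its edges are of two kinds.

- *Thick* edges join each occurrence in $C_j$ to $c_{j-1}$ and to $c_j$.
- *Thin* edges form two paths from $z_{i-1}$ to $z_i$ for each $i$, which we call *rails*. One rail passes through all occurrences of $y_i$, and the other through all occurrences of $\neg y_i$.

**Lemma 5.1.** *The gadget contains a thick path from $c_0$ to $c_\mu$ and a vertex-disjoint path from $z_0$ to $z_\nu$ if and only if the formula is satisfiable.*

*Proof.* A thick path from $c_0$ to $c_\mu$ contains every $c_j$ and one occurrence from each clause. A path disjoint from it avoids all the $c_j$, so it uses only thin edges. To get from $z_0$ to $z_\nu$, it must traverse a whole rail for every variable. Make true the literals of the unused rails. The occurrences on the thick path then satisfy all the clauses.

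Conversely, given a satisfying assignment, route the thick path through true literals and the other path along the rails of false literals. ∎

### 5.3 The Proof that the Exponent Cannot Be Improved

Fix an integer $q\ge4$. Let $s$ be one more than the total number of vertices and edges in the gadget, and put $K=4qs$.

Arrange $qK^q$ copies of the gadget in a row, identifying the vertex $c_\mu$ of each copy with the vertex $c_0$ of the next. Join the last $c_\mu$ to the root $t$ by a *final edge*, and join every $z_\nu$ to $t$ by a thin edge. Divide the row into $q$ consecutive *stages* of $K^q$ copies each. Set the resistances and demands as follows.

- The thick edges and the final edge have resistance $1$.
- The thin edges of stage $i$ have resistance $K^{2(q-i)}$, for $1\le i\le q$.
- The first $c_0$ has demand $K^q$.
- Each $z_0$ in stage $i$ has demand $K^i$.
- All other demands are zero.

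The number of vertices plus the number of edges is at most $qsK^q+2\le K^{q+1}$.

**Lemma 5.2.** *If the formula is satisfiable, then $\mathrm{OPT}\le K^{3q+1}$. Otherwise, $\mathrm{OPT}\ge K^{4q-2}$.*

*Proof.* Suppose that the formula is satisfiable. By Lemma 5.1, all the positive demands can be routed to $t$ along paths that share only $t$, with the demand of the first $c_0$ using thick edges and the final edge. Extend these paths to a spanning tree. Every edge that carries current dissipates $K^{2q}$, so the energy is at most $K^{2q}\cdot K^{q+1}$.

Now suppose that the formula is unsatisfiable, and let $T$ be any spanning tree. Let $P$ be the path in $T$ from the first $c_0$ to $t$. Let $e$ be the first edge of $P$ that is thin or final, and let $P'$ be the part of $P$ before $e$. Call a copy of the gadget *earlier* if it precedes the copy that contains $e$. If $e$ is the final edge, all copies are earlier.

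In each earlier copy, $P'$ contains a thick path from $c_0$ to $c_\mu$. The tree path from the vertex $z_0$ of that copy can leave the copy only at $c_0$, $c_\mu$, or $z_\nu$. The first two lie on $P'$, and by Lemma 5.1 the path cannot reach $z_\nu$ without meeting $P'$. So it meets $P'$, follows $P$ from then on, and passes through $e$.

If $e$ is a thin edge of stage $i$, it therefore carries at least $K^q\cdot K^{i-1}$. For $i=1$ this is the demand of the first $c_0$, and for $i>1$ it is the total demand of the vertices $z_0$ in stage $i-1$. The edge $e$ then dissipates at least
$$K^{2(q+i-1)}\cdot K^{2(q-i)}=K^{4q-2}.$$
If $e$ is the final edge, it carries at least $K^{2q}$ and dissipates at least $K^{4q}$. ∎

*Proof of Theorem 1.2.* Set
$$b=\lceil3q/(1+\gamma)\rceil+1,\qquad a=\min\{\lfloor\gamma b\rfloor,\ 2q-2\}.$$
Replace each edge of resistance $\sigma>K^a$ by a path of $\sigma/K^a$ edges of resistance $K^a$, whose new vertices have zero demand. Lemma 5.2 continues to hold. In the satisfiable case, the energy of our routing is unchanged. In the unsatisfiable case, $P$ must traverse the whole path that replaces $e$, and each edge of this path carries at least the current computed above.

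The new graph has at most $K^{q+1}\cdot K^{2q-2-a}=K^{3q-1-a}$ vertices. We claim that this is at most $K^b$. If $a=\lfloor\gamma b\rfloor$, then $a+b\ge(1+\gamma)b-1\ge3q$. If $a=2q-2$, the claim follows from $b\ge q+1$.

Attach leaves of zero demand to $t$ by unit edges until there are exactly $n=K^b$ vertices. All resistances are now integers in $[1,K^a]\subseteq[1,n^\gamma]$. For fixed $q$, the construction takes polynomial time. The two cases of Lemma 5.2 differ by a factor of
$$K^{q-3}=n^{(q-3)/b}.$$
The exponent $(q-3)/b$ tends to $(1+\gamma)/3$ as $q\to\infty$, so a sufficiently large constant $q$ proves the theorem. ∎

## Appendix A: Computing Confluent Flows

*Proof of Lemma 2.3.* The procedure and its potential function are those of [CKL+07].

Throughout, we delete arcs of zero flow, and we merge parallel arcs, keeping one original arc as their representative. Supplies are positive, so every non-terminal always has an outgoing arc. Non-terminals are gradually contracted into terminals. The *load* $b(s)$ of a terminal $s$ is its inflow plus the supply contracted into it, and $s$ is *active* if it has an incoming arc.

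Let $\widehat G$ be the current graph together with the reverse of every arc that enters a terminal. While a non-terminal remains, apply the first of the following operations that is possible.

1. *Contraction.* If the only out-neighbor of a non-terminal $u$ is a terminal $s$, choose the representative of $(u,s)$ as the outgoing arc of $u$, and contract $u$ into $s$. No load changes.

2. *Cycle breaking.* If $\widehat G$ has a simple directed cycle of length at least $3$, let $\delta$ be the least flow on a non-reversed arc of this cycle. Subtract $\delta$ from its non-reversed arcs, and add $\delta$ to the arcs whose reverses it uses. Flow is conserved, no load changes, no outflow increases, and an arc disappears.

3. *Shifting.* Take a terminal $s$ with a single in-neighbor $u$, such that $u$ also has an arc to another terminal $s'$. Put $a=f(u,s)$ and $a'=f(u,s')$. If $b(s)+a'\le b(s')$, move the flow $a'$ from $(u,s')$ to $(u,s)$. Otherwise, move the flow $a$ from $(u,s)$ to $(u,s')$, which makes $s$ inactive.

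We check that the third operation is possible whenever the first two are not. Take a strongly connected component of $\widehat G$ that is reachable from a non-terminal and has no outgoing arcs. It has at least two vertices, since a terminal that can be reached has a reverse arc. Each arc of the component lies on a simple cycle, and every such cycle has length $2$. So the component consists of arcs into terminals and their reverses, and its underlying undirected graph is a tree. A non-terminal leaf of this tree would allow a contraction. Hence every leaf is a terminal $s$, and its neighbor $u$ is adjacent to a second terminal $s'$, as required.

Every operation removes a vertex or an arc, so the procedure ends after polynomially many steps. To bound the loads, consider
$$\Psi=\sum_{s\text{ active}}2^{b(s)/c},$$
which is initially at most $k\,2^{M/c}$. The first two operations do not increase $\Psi$. The first case of the third operation does not increase it either, by convexity. In the second case, $b(s')-a'<b(s)$ and $a+a'\le c$, so
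$$2^{(b(s')+a)/c}\le2\cdot2^{(b(s')-a')/c}\le2^{b(s)/c}+2^{b(s')/c}.$$
Since $s$ becomes inactive, $\Psi$ again does not increase.

Every active terminal thus has load at most $M+c\log_2k$ at all times. The operation that makes a terminal inactive does not increase its load, and the load never changes afterward. At the end, the load of each terminal is exactly the supply that reaches it along the chosen arcs. ∎
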